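# A positive second term in isotropic bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In threshold bootstrap percolation, sites of $\mathbb Z^2$ start infected independently with probability $p$, and a site becomes infected once $\theta$ of its neighbours are. For isotropic rules of difficulty $\alpha$ with a convex symmetric neighbourhood, the infection time is known to satisfy $\log\tau\sim\lambda p^{-\alpha}$. We prove that, with high probability as $p\to0$,
$$\log\tau=\frac{\lambda}{p^{\alpha}}+\frac{\mu\log^2(1/p)+\mu'\log(1/p)+\nu+o(1)}{p^{\alpha-1}}$$
for all such rules with $\alpha\ge9$, and already for $\alpha\ge3$ for neighbourhoods such as discs and diamonds. The constant $\mu$ is explicit, and it is positive exactly when some direction has difficulty $\alpha-1$. The second term then has the opposite sign to that of the two-neighbour model.

## 1 Introduction

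*Threshold bootstrap percolation* is specified by an integer $\theta\ge1$ and a finite set $K\subset\mathbb Z^2$ containing $0$. We always assume that $K=-K=\operatorname{conv}(K)\cap\mathbb Z^2$. The *neighbours* of a site $y$ are the other sites of $y+K$. Under $\mathbb P_p$, each site belongs to the set $A=A_0$ of initial *infections* independently with probability $p$. We set
$$A_{t+1}=A_t\cup\{y\in\mathbb Z^2:|A_t\cap(y+K)|\ge\theta\},\qquad [A]=\bigcup_{t\ge0}A_t,\qquad \tau=\min\{t:0\in A_t\}.$$

A *direction* is a primitive vector $u\in\mathbb Z^2$, and $u^\perp$ is its rotation by a right angle. Let $m_u=\max\{j:ju^\perp\in K\}$. The *difficulties* of $u$ and of the rule are
$$\alpha_u=\theta-|\{z\in K:\langle z,u\rangle<0\}|=\theta-\frac{|K|-1}{2}+m_u,\qquad \alpha=\max_u\alpha_u.$$
We call $u$ *hard* if $\alpha_u=\alpha$ and *soft* if $\alpha_u=\alpha-1$. The rule is *isotropic* if $2\theta<|K|$, $\alpha\ge1$ and there are two non-parallel hard directions. In that case $\alpha_u\le m_u$ for all $u$.

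These rules were studied by Gravner and Griffeath [7], and the order of $\log\tau$ is a special case of [2]. Extending Holroyd's theorem [15] for the two-neighbour model, Duminil-Copin and Hartarsky [4] proved that every isotropic rule satisfies
$$p^\alpha\log\tau\to\lambda\quad\text{in probability},\tag{1.1}$$
where $\lambda>0$ is defined implicitly by a variational problem over growing polygons.

The error in (1.1) has been studied closely, because it accounts for the disagreement between theorems and simulations. For the two-neighbour model, the second term of $\log\tau$ is $-\Theta(p^{-1/2})$ [8, 9, 13]. The same holds for the Froböse model, where the constant is known [14]. In the modified model, contributions from many scales add up to an extra logarithmic factor [11], whose coefficient was recently found [12]. All of these models have difficulty $1$, rectangular droplets and a negative correction. Outside the isotropic class, further terms are known for the anisotropic $(1,2)$ model [6]. To our knowledge, the second term has not been determined for any isotropic rule with $\alpha>1$.

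To state our result, fix $u$ with $\alpha_u\ge1$. We call $\langle y,u\rangle$ the *height* of $y$. The sites of height $t$ form *line $t$*, and those of smaller height form $\mathbb H(t)$. A finite set $Z$ *serves* line $t$ if $[\mathbb H(t)\cup Z]$ contains that line. Let $a_u$ be the number of sets of size $\alpha_u$ serving line $0$, up to translation along the line. Let $N_n$ be the least number of sets of size $\alpha_u$ such that each of the lines $1,\dots,n$ is served by one of them. By subadditivity, $\kappa_u=\lim N_n/n$ exists.

**Theorem 1.1.** *Consider an isotropic rule such that either*

*(a) $\alpha\ge9$, or*

*(b) $\alpha\ge3$ and $K$ has all the symmetries of the square lattice, but is not of the form $\{-m,\dots,m\}^2$.*

*Then there are constants $\mu'$ and $\nu$ such that, as $p\to0$,*
$$p^{\alpha-1}\left(\log\tau-\lambda p^{-\alpha}\right)-\mu\log^2(1/p)-\mu'\log(1/p)\to\nu$$
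*in probability, where*
$$\mu=\frac1{16}\sum_{u\text{ hard}}\ \sum_{v\text{ soft}}|\det(u,v)|\,\frac{\kappa_u}{a_v}.$$
*If there is a soft direction, then $\mu>0$. Otherwise $\mu=\mu'=0$.*

For example, let $K$ be the Euclidean disc of radius $3$, and let a site become infected once $14$ of its $28$ neighbours are. We check at the end of Section 4 that, with high probability,
$$\log\tau=\frac{\lambda}{p^3}+\frac{\log^2(1/p)}{207\,p^2}+O\left(\frac{\log(1/p)}{p^2}\right).\tag{1.2}$$
Squares with their four corner sites removed give infinitely many further rules with $\mu>0$. For all of these, the limit in (1.1) is approached from above.

The proof does not use (1.1). It also expresses $\lambda$ as a sum of one-dimensional integrals, one for each pair of hard directions (see (4.3)). We do not treat $\alpha\le2$ or the remaining rules with $3\le\alpha\le8$. When there is no soft direction, we do not determine the sign of $\nu$ or exclude that it vanishes.

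## 2 Heuristics

Suppose that a side of an infected polygon has normal $u$ and length $\ell$. Advancing it by one line has probability about $e^{-h_u(\ell)}$, for some function $h_u$, and increases the area by $\ell$. With a Lagrange multiplier $s$ for the area, the best length is the one minimising $h_u(\ell)+s\ell$, regardless of the other sides. The optimal polygons therefore form a family $Q_s$, and the total cost of growth turns out to be $\int_0^\infty|Q_s|\,ds$. The area of a symmetric polygon is a sum over pairs of sides, so each pair of directions contributes separately.

Now consider sizes $1/s$ between $p^{1-\alpha}$ and $p^{-\alpha}$. A hard side has length about $\kappa_u/s$, while a soft one has length about $p^{1-\alpha}\log(p^{\alpha-1}/s)/a_v$. Soft sides move almost for free, but they cut off the corners and so shorten the hard sides. On each dyadic scale this costs an amount proportional to their length. Summing over scales gives a positive term of order $p^{1-\alpha}\log^2(1/p)$. In effect, a hard and a soft direction together behave like the anisotropic model of [5].

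Three effects compete with this one. The entropy of fluctuations around $Q_s$ should be of order $p^{-\alpha/2}$, as in [8], which is negligible for $\alpha\ge3$. Clusters of $\alpha+1$ infections perturb $h_u$ and contribute to $\nu$. Finally, a cluster near a corner may serve several sides at once. The hypotheses of Theorem 1.1 ensure that this is useful only on scales much smaller than $p^{1-\alpha}$.

## 3 Preliminaries

Fix a rule as in Theorem 1.1 and a small $\varepsilon>0$ depending on it. The positive constants $c,C$ depend only on these and may change from line to line. We take $p$ small and set
$$q=\log(1/p),\qquad \ell_0=p^{1-\alpha+\varepsilon},\qquad \ell_1=q^2p^{-\alpha},\qquad R=q^4,\qquad \eta=p^{3/2}.$$
The notation $\tilde O$ hides powers of $q$. We use the Harris and BK inequalities and Russo's formula in their standard forms [10].

### 3.1 Droplets

Let $S$ be the set of hard and soft directions. A *droplet* is a non-empty set
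$$D=\{x\in\mathbb R^2:\langle x,u\rangle\le n_u\text{ for all }u\in S\},$$
where the numbers $n_u=n_u(D)$ are taken minimal. Let $\ell_u(D)\ge0$ be the length of the side with outer normal $u$, in units of $\|u^\perp\|$. The *size* $\phi(D)=\sum_un_u(D)$ is translation invariant and comparable to the diameter. The quantities $n_u$, $\ell_u$ and $\phi$ are additive under Minkowski sums, and the area satisfies $\partial|D|/\partial n_u=\ell_u$. The *hull* of a finite set is the smallest droplet containing it, and we write $\phi$ of a set for the size of its hull.

A finite sequence of distinct sites is *legal* for $A$ if each term has at least $\theta$ neighbours among $A$ and the earlier terms. Sites $y,y'$ are *linked* if $y+K$ meets $y'+K$. Connectedness and *components* of sequences refer to this relation. Deleting a site from a connected set leaves at most $C$ components. A droplet is *spanned* if it is the hull of a connected legal sequence.

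Let $B$ be the sum of the segments $[-z,z]$ over the primitive $z\in K$, taken up to sign. Its outer normals form the set $S'=\{u:m_u\ge1\}\supset S$.

Theorem 1.1 rests on three statements about a deterministic quantity $\Lambda=\Lambda(p)$, defined in (3.8) below.

**Proposition 3.1 (Expansion).** *For some $\lambda>0$ and some $\mu',\nu$,*
$$\Lambda/2=\lambda p^{-\alpha}+(\mu q^2+\mu'q+\nu+o(1))\,p^{1-\alpha}.$$
*If there is no soft direction, then $\mu'=0$.*

**Proposition 3.2 (Growth probability).** *With probability at least $\exp(-\Lambda-Cq\ell_0)$, the set $[A\cap2p^{-3\alpha}B]$ contains all sites of $\lceil p^{-3\alpha}\rceil B$.*

**Proposition 3.3 (Spanning probability).** *A droplet $D$ with $\ell_1\le\phi(D)\le q\ell_1$ is spanned with probability at most $\exp(-\Lambda+C\ell_0)$.*

We also need the following version of the quasi-stability argument of [3].

**Lemma 3.4 (Advancing a side).** *Suppose that a polygon $\{\langle\cdot,v\rangle\le n_v,\ v\in S'\}$ with integer $n_v$ is infected and that all its sides are longer than $C$. Suppose that $\alpha_u\le0$, or that line $n_u+1$ contains $\alpha_u$ consecutive infected sites facing side $u$ at distance at least $C$ from its ends. Then the polygon with $n_u$ increased by $1$ becomes infected.*

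*Proof.* Away from the ends of the side, a site of the new line needs only $\alpha_u$ infected neighbours on that line. So $m_u$ consecutive sites become infected.

Now proceed towards the corner with the adjacent direction $v\in S'$. Take a vector strictly between $u$ and $v$. Exactly $(|K|-1)/2\ge\theta$ points $z\in K$ have negative scalar product with it, and all of them satisfy $\langle z,u\rangle\le0$ and $\langle z,v\rangle\le0$. If $y$ is the next site of the new side, all these $y+z$ are already infected. ∎

*Proof of Theorem 1.1.* We follow the scheme of [1]. By Proposition 3.1, it suffices to show that $|\log\tau-\Lambda/2|\le2q^2\ell_0$ with high probability. The positivity of $\kappa_u$ is proved in Lemma 3.7.

Let $T=\exp(\Lambda/2+q^2\ell_0)$. By independence, with high probability a translate of the event of Proposition 3.2 occurs within distance $T$ of the origin. Since $\log T=O(p^{-\alpha})$, with high probability every segment of $p^{-3\alpha}$ sites with normal in $S'$ within distance $CT$ of the origin contains $\alpha$ consecutive infections. By Lemma 3.4, the infected polygon then gains a summand $B$ every $p^{-C}$ steps. Hence $\tau\le p^{-C}T$.

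Now let $T=\exp(\Lambda/2-q\ell_0)$ and suppose that $0<\tau\le T$. Starting from the origin, recursively include all neighbours outside $A$ that were infected strictly earlier. Listed in order of infection, these sites form a connected legal sequence within distance $CT$ of the origin.

If its hull has size less than $\ell_1$, some site within distance $C\ell_1$ of the origin has $\theta$ neighbours in $A$. This has probability $O(\ell_1^2p^\theta)=o(1)$, since $\theta\ge4\alpha$ by Lemma 3.5. Otherwise, the first component of an initial segment whose hull reaches size $\ell_1$ spans a droplet of size at most $C\ell_1$. By Proposition 3.3, this has probability at most $T^2p^{-C}e^{-\Lambda+C\ell_0}=o(1)$. ∎

### 3.2 Serving a line

Fix $u\in S$, which we often omit from the notation. Let $H$ be the largest height in $K$, and let $r_i$ be the number of points of $K$ of height $i$. Thus $\sum_{i\ge1}r_i=\theta-\alpha_u$. Let $k_u$ be the least $i\ge1$ with $r_i<\alpha_u$. Set $G=H+1$ if $r_H\ge\alpha_u-1$, and $G=H$ otherwise.

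Apart from $\alpha\ge3$, the hypotheses of Theorem 1.1 enter only through the next lemma.

**Lemma 3.5 (Geometry of the neighbourhood).** *We have $\theta\ge4\alpha$, and every $u\in S$ satisfies $r_1\ge m_u+1$ and $G\le2k_u-1$. There are integers $w_u=w_{-u}\ge H+1$ such that a site in a band of $w_u$ consecutive lines has at most $\theta-\alpha_u$ neighbours outside the band. For hard $u$, the ratios $\omega_u=w_u/k_u$ satisfy*
$$\omega_u<3,\qquad\omega_u\le\alpha/2,\qquad\Gamma:=\frac12\sum_{u\text{ hard}}\omega_u<\alpha.$$

*Proof.* Let $m=\max_um_u\ge\alpha$. For non-parallel hard $v,v'$, the set $K$ contains $iv^\perp+jv'^\perp$ whenever $|i|+|j|\le m$. Hence $\theta-\alpha\ge m^2\ge3\alpha$, and $H\ge m$ for every $u$.

For soft $u$ take $w_u=2H$, so that no site of the band has neighbours on both sides of it. For hard $u$, by symmetry, we need
$$\sum_{j\ge w_u-i}r_j\le\sum_{j=1}^ir_j\qquad\text{for }0\le i\le(w_u-1)/2.\tag{3.1}$$

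In case (b), $K\subset[-m,m]^2$, and the hard directions are those of the axes. For them $H=m$, the sequence $r_i$ is non-increasing and $r_i\ge2(m-i)+1$. So $w_u=m+1$ satisfies (3.1), and $k_u\ge m+1-\lfloor\alpha/2\rfloor$. This gives $\omega_u\le4/3$ if $\alpha=3$ and $\omega_u<2$ in general, which proves the claims for hard $u$. A soft direction has $m_u=m-1\ge2$, so it is diagonal and $K$ contains $\{1-m,\dots,m-1\}^2$. Then $r_i\ge2m-1-i$, $H\le2m-1$ and $k_u\ge m+1$, as required.

In case (a), consider the length of the section of $\operatorname{conv}(K)$ at height $i$, in units of $\|u^\perp\|$. It is an even concave function of $i$, at least $2m_u$ at $0$ and at least $r_H-1$ at $H$. Hence $r_1\ge2m_u-2\ge m_u+1$ and $k_u\ge\lfloor H/2\rfloor+1$. This gives $G\le2k_u-1$, unless $H$ is odd and $r_H\ge\alpha_u-1$. In that case the section at height $(H+1)/2$ has length at least $m_u-1+(r_H-1)/2\ge m_u$, so $k_u\ge(H+3)/2$.

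Let $u$ be hard. The set $\operatorname{conv}(K)/(m+1)$ contains no non-zero lattice point. Minkowski's convex body theorem gives $2mH\le|\operatorname{conv}(K)|\le4(m+1)^2$, so $H\le2m+4$. Take $w_u=H+2$. Then (3.1) holds, because $r_{H-i+j}\le r_j+1$ for $2\le j\le i$ and $i-1\le m+1\le r_1$. Moreover, $\omega_u\le2(H+2)/(H+1)\le2.2$.

Finally, suppose that two distinct hard directions $v,v'$ are congruent modulo $3$. Then $z=(v^\perp-v'^\perp)/3$ is a non-zero lattice point with $(3m/2)z\in\operatorname{conv}(K)$, which is impossible. So there are at most $8$ hard directions, and $\Gamma\le8.8$. ∎

A *bunch* is a set of $\alpha_u$ sites contained in a translate of $K$. Let $L(Z)$ be the set of lines served by $Z$. Let $U_t(Z)$ be the set of sites of height at least $t$ with at least $\theta$ neighbours in $[\mathbb H(t)\cup Z]$. The next lemma extends the voracity argument of [4] to sets with one extra site.

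**Lemma 3.6 (Small sets).** *Let $|Z|\le\alpha_u+1$.*

*(i) If $t\notin L(Z)$, then $U_t(Z)$ lies on line $t$, within distance $C$ of $Z$.*

*(ii) If $t\in L(Z)$, then $\mathbb H(t)\cup Z$ infects $m_u$ consecutive sites of line $t$ using only sites within distance $C$ of $Z$.*

*(iii) The set $L(Z)$ is contained in an interval of $G$ lines, and it is empty unless $Z$ contains a bunch. It does not change if we delete a point at distance more than $C$ from the rest of $Z$.*

*(iv) A set of $\alpha_u$ consecutive sites of line $t$ serves the lines $t-k_u+1,\dots,t$.*

*Proof.* Start from $\mathbb H(t)\cup Z$ and update only line $t$. A site of this line needs $\alpha_u$ infected neighbours of height at least $t$. So nothing happens unless $Z$ contains a bunch, and $\alpha_u$ consecutive infected sites fill the line.

Suppose that a site of the line to the right of all of $Z+K$ becomes infected. For the first such site, $\alpha_u$ of the $m_u$ preceding sites are infected. The same then holds for the next site, and so on, so the line fills. The same applies on the left. Thus, if $Z$ has bounded diameter, either the line fills as in (ii) or the process stays within bounded distance of $Z$. Applying this to a bunch shows that a distant extra point plays no role, since $\alpha_u\ge2$. The dichotomy therefore holds for all $Z$.

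Suppose that the line does not fill, but that at the end some site of height $t+i$ with $i\ge1$ has $\theta$ infected neighbours. At most $\alpha_u+1$ of them are in $Z$. So all but at most one of its $\theta-\alpha_u$ lower neighbours are infected sites of height at most $t$. As $r_1\ge2$, we get $i=1$, and all but at most one of $r_1\ge m_u+1$ consecutive sites of line $t$ are infected. The remaining one then becomes infected too and the line fills, a contradiction. So the restricted process has reached $[\mathbb H(t)\cup Z]$, and (i) and (ii) follow.

For (iii), let $z$ be the second smallest height in $Z$, counted with multiplicity. If $t\in L(Z)$, some site of line $t$ has $\alpha_u$ neighbours in $Z$ with heights in $[t,t+H]$. Hence $t\le z\le t+H$, and $z=t+H$ forces $r_H\ge\alpha_u-1$.

For (iv), each of the lower lines in question has a site neighbouring the whole set. Moving along that line, each step loses at most one neighbour in the set and gains one on the line. ∎

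### 3.3 The cost of a line

A set is *$R$-connected* if it is connected by steps of length at most $R$. A *cluster* is a maximal $R$-connected subset of $A$. At most $R^{Cj}$ sets of $j$ sites are $R$-connected and contain a given site. In particular, all clusters are almost surely finite.

For a finite non-empty $L\subset\mathbb Z$, set
$$\pi_L=p^{-\alpha_u}\sum_Z\mathbb P_p(Z\text{ is a cluster}).\tag{3.2}$$
The sum is over $R$-connected $Z$ with $|Z|\le\alpha_u+1$ and $L(Z)=L$, up to translation by multiples of $u^\perp$. With the same convention on translations, let $a_L$ count the sets of size $\alpha_u$ with $L(Z)=L$, and let
$$b_L=\sum_{|Z|=\alpha_u+1}\Big(\mathbf 1_{L(Z)=L}-\sum_{y\in Z}\mathbf 1_{L(Z\setminus\{y\})=L}\Big).$$
By Lemma 3.6(iii), only sets of bounded diameter contribute to $b_L$. Expanding the probability that no other infection lies within distance $R$ of $Z$, we get
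$$\pi_L=a_L+pb_L+\tilde O(p^2).\tag{3.3}$$
These numbers are invariant under translations of $L$, and $a_u=\sum_{L\ni0}a_L$.

For $x>0$, declare each $L$ *present* independently with probability $1-e^{-x\pi_L}$. A line is *covered* if it belongs to a present set. Let $P_n$ be the probability that the lines $1,\dots,n$ are all covered. By the Harris inequality, $g(x;\pi)=-\lim n^{-1}\log P_n$ exists and $P_n\le e^{-ng(x;\pi)}$. Covering events separated by $G$ lines are independent. Consequently,
$$P_n\ge e^{-(n+G)g(x;\pi)},\qquad\mathbb P(T\text{ is covered})\le e^{-|T|g(x;\pi)}\tag{3.4}$$
whenever $T$ is a finite union of intervals separated by gaps of at least $G$ lines. We write $g(x)=g_u(x)$ for the function obtained with $a_L$ in place of $\pi_L$.

**Lemma 3.7 (Line cost).** *The functions $g$ and $g(\cdot;\pi)$ are continuous and non-increasing, and $0<\kappa_u\le1/k_u$. For some constants $d'_u$ and $d_u>0$,*
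$$g(x)=\kappa_u\log(1/x)+d'_u+O(x^c)\quad(x\le1),\qquad g(x)=d_ue^{-a_ux}(1+O(e^{-x}))\quad(x\ge1).$$
*As $p\to0$, the ratio $(g(x;\pi)-g(x))/p$ converges locally uniformly on $(0,\infty)$. For some $\beta<1$ depending only on the rule, and all $x\le1/p$,*
$$|g(x;\pi)-g(x)|\le Cp\,(x^{-\beta}+x)\,g(x).\tag{3.5}$$

*Proof.* At step $t$, reveal the sets $L$ with $\min L=t$. Stop if $t$ is not covered, and otherwise record which of the next $G-1$ lines are covered so far. Then $e^{-g}$ is the spectral radius of the resulting finite transfer matrix, whose entries are polynomials in the numbers $e^{-xa_L}$.

From any state, $G$ steps in which all sets with $a_L>0$ are present lead to one fixed state, which has a loop. This state contains every state lying on a cycle, so every cycle can be reached from it. The matrix therefore has one primitive class and no other cycles, and its spectral radius is a simple dominant eigenvalue. This remains true at $x=\infty$. So $g$ is analytic in $x$ and the intensities, and it is analytic in $e^{-x}$ near $x=\infty$. Together with (3.3), this gives the locally uniform convergence.

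For $x\le1$ we have $(cx)^{N_n}\le P_n\le C^nx^{N_n}$, so $g(x)=\kappa_u\log(1/x)+O(1)$. Lemma 3.6 gives $n/G\le N_n\le\lceil n/k_u\rceil$. The Puiseux expansion of the eigenvalue at $x=0$ now gives the first asymptotic formula. By the Harris inequality and independence, $g(x)$ lies between $-G^{-1}\log(1-e^{-a_ux})$ and $-\log(1-e^{-a_ux})$. Analyticity in $e^{-x}$ gives the second formula.

We prove (3.5) first for $x\le1$. Changing only the intensities with $a_L>0$ multiplies $P_n$ by $e^{O(pn)}$, so it produces a rate $g^*=g+O(p)$. Each remaining $L$ is present with probability at most $Cpx$, and it lies in an interval of $G$ lines. Summing over which of these sets are present and using (3.4), we get
$$P_n\le e^{-ng^*}\left(1+Cpxe^{Gg^*}\right)^{Cn}.$$
Hence $0\le g^*-g(x;\pi)\le Cpx^{1-G/k_u}\le Cpx^{-1+1/k_u}$, by Lemma 3.5.

For $1\le x\le1/p$, interpolate linearly between the two sets of intensities. By Russo's formula, $\partial P_n/\partial\pi_L=x\,\mathbb P(L\text{ is absent and pivotal})$. On this event some line of $L$ is uncovered, which has probability at most $Ce^{-a_ux}$. Independently, all lines of $[1,n]$ at distance more than $G$ from $L$ are covered, which has probability at most $CP_n$ by the Harris inequality. Summing over $L$ gives $|g(x;\pi)-g(x)|\le Cpxe^{-a_ux}$. ∎

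Let $x^*$ be the point of $[\ell_0p^{\alpha_u},q^2]$ nearest to $x$, and define
$$\tilde g_u(x)=g_u(x)\,\frac{g_u(x^*;\pi)}{g_u(x^*)},\qquad h_u(\ell)=\tilde g_u(p^{\alpha_u}\ell),\qquad\sigma_u(s)=\inf_{\ell>0}\,(h_u(\ell)+s\ell).$$
Then $\tilde g_u$ satisfies (3.5) for all $x>0$. Since $\varepsilon$ is small, we also have $\tilde g_u=(1+O(p^c))g_u$ uniformly.

Let $\xi_u(s)$ be the least minimiser in the definition of $\sigma_u(s)$. It is non-increasing in $s$, and $\sigma_u(s)=\int_0^s\xi_u$. The asymptotics of $g_u$ give, uniformly in $p$,
$$\xi_u(s)\asymp p^{-\alpha_u}\log(1+p^{\alpha_u}/s)\qquad(s>0),\tag{3.6}$$
$$\sigma_u(s)=\kappa_u\log(1+sp^{-\alpha_u})+O(1)\qquad(0<s\le1).\tag{3.7}$$
Let $Q_s$ be the droplet symmetric about the origin with side lengths $\xi_u(s)$. It is a sum of segments, one for each pair $\pm u$. We define
$$\Lambda=\int_0^\infty|Q_s|\,ds=\frac18\sum_{u,v\in S}|\det(u,v)|\int_0^\infty\xi_u(s)\xi_v(s)\,ds.\tag{3.8}$$

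It remains to compare the true clusters with the independent model. A *family of type $(u,L)$* is a finite collection of sets of the kind appearing in (3.2). It has *width at most* $\ell$ if it contains at most $\ell$ translates of each such set, and *width exactly* $\ell$ if it contains exactly $\ell$.

**Lemma 3.8 (Decoupling).** *Consider finitely many disjoint families of distinct types and of width at most $\ell\ge\ell_0$, where $\ell$ may depend on $u$. Suppose that members of families with non-parallel directions are at distance more than $4R$.*

*Take the indicator that a family contains a cluster, for each family, and the indicator that $Z$ is a cluster, for each $R$-connected $Z$ outside the families. These are jointly dominated by independent Bernoulli variables with respective parameters*
$$1-\exp\left(-(1+\eta)\ell p^{\alpha_u}\pi_L\right)\qquad\text{and}\qquad(2p)^{|Z|}.$$
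*If the widths are exactly $\ell$, the indicators of the families also dominate independent variables with $1-\eta$ in place of $1+\eta$.*

*Proof.* Go through the families in turn. In each one, test whether its members are clusters, stopping at the first success. Afterwards test all sets outside the families.

Let $\mathcal E$ be the outcome of the tests so far, let $Z$ be an untested $R$-connected set, and let $N(Z)$ be its $R$-neighbourhood. Deleting a cluster does not affect the other clusters, so
$$\mathbb P_p(Z\text{ is a cluster}\mid\mathcal E)=\Big(\frac p{1-p}\Big)^{|Z|}\mathbb P_p(A\cap N(Z)=\varnothing\mid\mathcal E)\le(2p)^{|Z|}.\tag{3.9}$$

Suppose that we are still testing families, and that $Z$ is a member at distance more than $4R$ from all clusters found. By (3.9), the conditional probability that $N(Z)$ meets two clusters, or a cluster with at least two sites, is $\tilde O(p^2)$. Also by (3.9), each singleton in $N(Z)$ is a cluster with conditional probability $p+\tilde O(p^2)$. Hence
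$$\mathbb P_p(A\cap N(Z)=\varnothing\mid\mathcal E)=1-p|N(Z)|+\tilde O(p^2).$$
So (3.9) equals $(1+\tilde O(p^2))\,\mathbb P_p(Z\text{ is a cluster})$.

Each family yields at most one cluster, and only $O(R)$ families come within distance $4R$ of a given one. The last estimate therefore applies to all but $O(R^2)$ translates of each set. Since $\tilde O(p^2)+O(R^2/\ell_0)=o(\eta)$, the conditional probability of a success in each family satisfies the claimed bounds. A sequential coupling completes the proof. ∎

## 4 Proof of Proposition 3.1

A *path* is a family of droplets $(D^t)$ for which each $n_u(D^t)$ is non-decreasing and locally Lipschitz in $t$. Given functions $\psi_u$ on droplets, its *$\psi$-cost* is $\int\sum_u\psi_u(D^t)\,dn_u(D^t)$. The *$h$-cost* corresponds to $\psi_u(D)=h_u(\ell_u(D))$.

**Lemma 4.1 (Area bound).** *Let $0<s_*<s^*$. Suppose that $\psi_u(D)\ge\sigma_u(s)-s\ell_u(D)$ whenever $s\le s^*$ and $\phi(D)<\phi(Q_s)$. If $\phi(P)\le\phi(Q_{s^*})$ and $\phi(E)\ge\phi(Q_{s_*})$, then every path from $P$ to $E$ has $\psi$-cost at least*
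$$\int_{s_*}^{s^*}|Q_s|\,ds-\sum_u\sigma_u(s^*)n_u(P)-s_*|E|.$$

*Proof.* The mixed area $V(D,F)=\frac12\sum_u\ell_u(D)n_u(F)$ is a symmetric bilinear form in the numbers $n_u$. It is non-negative on droplets and satisfies Minkowski's inequality $V(D,F)^2\ge|D||F|$ [16].

Let $B_0$ be the symmetric droplet with unit sides, so that $\phi=2V(B_0,\cdot)$. Suppose that $\phi(D)=\phi(F)$. For small $t$, the numbers $n_u(B_0)+t(n_u(D)-n_u(F))$ define a droplet. Its mixed area with $B_0$ is $|B_0|$, and its area is $|B_0|+t^2(|D|-2V(D,F)+|F|)$. Minkowski's inequality therefore gives
$$2V(D,F)-|F|\ge|D|\qquad\text{whenever }\phi(D)=\phi(F).\tag{4.1}$$

Since $\phi(Q_s)$ is non-increasing in $s$, the hypothesis implies that
$$\psi_u(D)\ge\int_0^{s^*}\mathbf 1_{\phi(D)<\phi(Q_s)}\,(\xi_u(s)-\ell_u(D))\,ds.$$
Let $E_s$ be the droplet of the path with size $\min(\phi(Q_s),\phi(E))$. Integrating along the path and using $d|D|=\sum_u\ell_u\,dn_u$, we bound the cost below by
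$$\int_0^{s^*}\Big(2V(Q_s,E_s)-|E_s|+|P|-\sum_u\xi_u(s)n_u(P)\Big)\,ds.$$
For $s\ge s_*$ we apply (4.1). For $s<s_*$ we use $2V(Q_s,E_s)-|E_s|\ge-|E|$. ∎

For $\rho\in(1,2]$, the *staircase* is the path passing through $Q_{\rho^{-i}}$ for all $i\in\mathbb Z$. Between consecutive ones, it lengthens one pair of opposite sides at a time.

**Lemma 4.2 (Optimal growth).** *The $h$-cost of the staircase tends to $\Lambda$ as $\rho\to1$.*

*Proof.* Lengthening the sides $\pm v$ by $y$ increases $n_u+n_{-u}$ by $|\det(u,v)|y$ and leaves the other side lengths unchanged. So the cost is a sum over unordered pairs $\{\pm u,\pm v\}$, with weights $|\det(u,v)|$.

Write $s_i=\rho^{-i}$, $x_i=\xi_u(s_i)$ and $y_i=\xi_v(s_i)$, and suppose that $u$ is lengthened before $v$. In step $i$ this pair contributes
$$\begin{aligned}&h_v(y_i)(x_{i+1}-x_i)+h_u(x_{i+1})(y_{i+1}-y_i)\\&\qquad=(\sigma_v(s_i)-s_iy_i)(x_{i+1}-x_i)+(\sigma_u(s_{i+1})-s_{i+1}x_{i+1})(y_{i+1}-y_i).\end{aligned}$$
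By concavity, $s$, $\sigma_u$ and $\sigma_v$ each change by a factor of at most $\rho$ during a step. The sum over $i$ therefore tends to
$$\int\sigma_v\,d(-\xi_u)+\int\sigma_u\,d(-\xi_v)-\int s\,d(-\xi_u\xi_v).$$
Integration by parts shows that each of these three integrals equals $\int\xi_u\xi_v$. The boundary terms vanish by (3.6). ∎

*Proof of Proposition 3.1.* Lemmas 4.1 and 4.2 also hold with $S$ replaced by $\{\pm u,\pm v\}$. Taking $P$ to be a point, $s^*\to\infty$ and $s_*\to0$, we obtain
$$I_{uv}:=\int_0^\infty\xi_u\xi_v=\inf_\gamma\int_\gamma\big(h_u(x)\,dy+h_v(y)\,dx\big),\tag{4.2}$$
where $\gamma$ ranges over unbounded non-decreasing curves starting at the origin. The same identity holds with $g$ in place of $\tilde g$ in the definition of $h$. In particular, this replacement changes $I_{uv}$ by a factor $1+O(p^c)$.

Let $\zeta_u(s)$ be the least minimiser of $g_u(x)+sx$. By Lemma 3.7,
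$$\zeta_u(s)=\frac{\kappa_u}{s}(1+O(s^{-c}))\quad(s\ge1),\qquad\zeta_u(s)=\frac1{a_u}\log\frac{a_ud_u}{s}+O(s^c)\quad(s\le1).$$
We treat the three kinds of pairs in (3.8).

If $u$ and $v$ are soft, rescaling gives $p^{\alpha-1}I_{uv}\to\int\zeta_u\zeta_v$.

If $u$ is hard and $v$ is soft, rescaling gives $p^{\alpha-1}I_{uv}=(1+O(p^c))\int\zeta_u(s)\zeta_v(ps)\,ds$. Splitting the integral at $s=p^{-1/2}$, we find that this equals
$$\frac1{a_v}\int_0^{p^{-1/2}}\zeta_u(s)\log\frac{a_vd_v}{ps}\,ds+\kappa_u\int_{p^{1/2}}^\infty\zeta_v(s)\,\frac{ds}{s}+o(1).$$
By the asymptotics above, each of the two terms is a quadratic polynomial in $q$ up to $o(1)$. Their leading coefficients are $3\kappa_u/(8a_v)$ and $\kappa_u/(8a_v)$, with sum $\kappa_u/(2a_v)$.

Finally, let $u$ and $v$ be hard. Then $p^\alpha I_{uv}$ is the infimum in (4.2) for $\tilde g_u$ and $\tilde g_v$. By (3.6), the staircases for $\tilde g$ and for $g$ lie in a fixed cone $1/C\le x/y\le C$. We may therefore restrict both infima to curves in this cone.

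By Lemma 3.7, $(\tilde g_u-g_u)/p$ converges locally uniformly to a function $\dot g_u$. By (3.5), it is bounded in absolute value by $Cx^{-\beta'}e^{-x/2}$ for some $\beta'\in(0,1)$, which is decreasing and integrable. So the convergence holds after integration, uniformly over curves in the cone, and
$$p^\alpha I_{uv}=\inf_\gamma\int_\gamma\big((g_u+p\dot g_u)(x)\,dy+(g_v+p\dot g_v)(y)\,dx\big)+o(p).$$
This infimum is a concave Lipschitz function of $p$, so it has a finite right derivative at $0$. Hence $I_{uv}=p^{-\alpha}\int\zeta_u\zeta_v+(\nu_{uv}+o(1))p^{1-\alpha}$ for some constant $\nu_{uv}$.

Inserting the three estimates in (3.8) proves the proposition, with
$$\lambda=\frac1{16}\sum_{u,v\text{ hard}}|\det(u,v)|\int_0^\infty\zeta_u(s)\zeta_v(s)\,ds.\tag{4.3}$$
∎

Let us check (1.2). For the disc of radius $3$ with $\theta=14$, we have $\alpha=3$, the axes are hard and the diagonals are soft. For an axis, $(r_1,r_2,r_3)=(5,5,1)$. A set of three sites thus serves at most three lines, and Lemma 3.6(iv) gives $\kappa_u=1/3$.

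For a diagonal, $m_v=2$ and $(r_1,\dots,r_4)=(4,3,4,1)$. Two sites of non-negative height serve line $0$ exactly when they have a common neighbour on it. Up to translation, there are $8$ such pairs with equal positive heights, $30$ with distinct positive heights, $27$ with exactly one site on line $0$, and $4$ with both on it. So $a_v=69$ and $\mu=1/207$.

## 5 Proof of Proposition 3.2

*Proof of Proposition 3.2.* By Lemma 4.2, fix a staircase with $h$-cost at most $\Lambda+1$. Let $\ell_u^i$ be the side lengths of its droplet of size $i\ell_0$. Stop at the first index $j$ such that $p^{\alpha_u}\ell_u^j\ge q^{3/2}$ for all $u\in S$. By (3.6), all these quantities are then $O(q^{3/2})$, and $j\le\ell_1/\ell_0$. For a large constant $C_1$, set
$$F_i=\lceil C_1\ell_0\rceil B+\sum_{\pm u\in S}\lceil\ell_u^i/2\rceil\,[-u^\perp,u^\perp].$$
We infect these polygons in turn. All the events used are increasing and depend only on $A\cap2p^{-3\alpha}B$, so by the Harris inequality we may multiply their probabilities.

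By Lemma 3.4, $O(\ell_0)$ prescribed infections suffice to infect $F_0$: a bounded polygon, followed by $\alpha$ consecutive sites on each new line. This has probability $e^{-O(q\ell_0)}$.

To go from $F_i$ to $F_{i+1}$, each side advances by $O(\ell_0)$ lines, with a constant independent of $C_1$. Let $u\in S$. For $C_1$ large, side $u$ always extends across a fixed band parallel to $u$ of width $\ell_u^{i+1}+4\ell_0$. We require each of the lines it crosses to be served by at most $\alpha_u+1$ infections in this band, at distance at least $C$ from its edges. By Lemmas 3.4 and 3.6(ii), this lets side $u$ advance.

Apply Lemma 3.8 to the single direction $u$, with families of width exactly $\ell=\lceil\ell_u^{i+1}+3\ell_0\rceil$. We have $(1-\eta)\ell\ge\ell_u^{i+1}+\ell_0$. By (3.4), our requirement has probability at least
$$\exp\Big(-\big(n_u(F_{i+1})-n_u(F_i)+G\big)\,h_u(\ell_u^{i+1}+\ell_0)\Big).$$
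The increments of $n_u$ differ from those of the staircase by $O(1)$. The function $h_u$ is non-increasing, and $h_u(\ell_0)=O(q)$. The product over $u$ and $i$ is therefore at least $\exp(-\Lambda-1-Cqj)$. Moreover, $j\le\ell_0$, since $\alpha\ge3$.

For $u\in S'\setminus S$ with $\alpha_u\ge1$, we require $\alpha_u$ consecutive infections on each new line. As $\alpha_u\le\alpha-2$, each requirement fails with probability at most $\exp(-c\ell_0p^{\alpha-2})$.

From $F_j$ onwards we repeatedly add $B$, imposing this last requirement in every direction with $\alpha_u\ge1$. Each requirement now fails with probability at most $e^{-cq^{3/2}}$. There are $O(p^{-3\alpha})$ requirements of these two kinds, so they all hold with probability $1-o(1)$. ∎

## 6 Proof of Proposition 3.3

We use Holroyd's method of hierarchies and pods [15], with a step length depending on the scale and a truncated cost. As in [9], hierarchies with many nodes will be shown to be expensive.

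By (3.6) and (3.7), we can fix $C_0$ and $s_0=c/\ell_0$ such that $\phi(Q_s)\le C_0/s$ for all $s$ and $\sigma_u(s_0)\le h_u(2\ell_0)$ for all $u\in S$. Set
$$\bar s(D)=\min(s_0,C_0/\phi(D)),\qquad\psi_u(D)=\max_{0\le s\le\bar s(D)}\big(\sigma_u(s)-s\ell_u(D)\big).$$
Then $0\le\psi_u\le Cq$, and $\psi_u$ is non-increasing in both $\phi(D)$ and $\ell_u(D)$. The hypothesis of Lemma 4.1 on $\psi$ holds for every $s^*\le s_0$.

Let $W(P,D)$ be the infimum of the $\psi$-costs of paths from $P$ to a droplet containing a translate of $D$. Then
$$W(P+E,D+E)\le W(P,D),\qquad W(P,D)\le W(P,E)+W(E,D).\tag{6.1}$$
The first inequality follows from the monotonicity of $\psi_u$. For the second, suppose that one path ends at $F\supset E$ and that another path $(D^t)$ starts at $E$. Continue the first along the hulls of $F\cup D^t$. Whenever a side of this hull moves, it contains the corresponding side of $D^t$, so the cost is no larger than that of $(D^t)$.

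### 6.1 One step

Write $r(D)=\max(\phi(D),\ell_0)$ and $\delta(D)=R\,r(D)/\ell_0$.

**Definition 6.1 (Crossing).** Let $D'\subset D$ be hulls of sets of sites. A component is *grounded* if it meets $D'+K+K$, and *floating* otherwise. The event $\Delta(D',D)$ occurs if there is a connected sequence such that:

- it meets $D'$, has hull $D$ and is legal for $A\cup(D'+K)$;
- every floating component $F$ of every initial segment has $\phi(F)<q^3$.

This event is increasing and depends only on the sites of $(D+K)\setminus(D'+K)$.

**Lemma 6.2 (Crossing cost).** *If $\phi(D)\le q\ell_1$ and $\phi(D)-\phi(D')\le\delta(D)$, then*
$$\mathbb P_p(\Delta(D',D))\le\exp(-W(D',D)+Cq).$$

We first prove a deterministic statement, keeping these assumptions and writing $r=r(D)$ and $\delta=\delta(D)$. For $u\in S$, define a strip of sites and a set of lines by
$$\Sigma_u=\{y\in D+K:\langle y,u\rangle>n_u(D')\},\qquad T_u=\{t\in\mathbb Z:n_u(D')+2H<t\le n_u(D)-w_u\}.$$
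An $R$-connected set is a *corner set* if it is within distance $(\alpha+4)R$ of two non-parallel strips. An $R$-connected set meeting $\Sigma_u$ is *ordinary* for $u$ if it has at most $\alpha_u+1$ sites and is not a corner set. Otherwise it is *special* for $u$. The *window* of $t$ consists of the lines $t,\dots,t+w_u-1$.

**Lemma 6.3 (Unserved lines).** *On $\Delta(D',D)$, the lines of $T_u$ served by no ordinary cluster can be covered by windows with the following property. To each window we can assign $\alpha_u$ sites of $\Sigma_u$, within distance $R$ of it and belonging to one special cluster, so that the assigned sets are disjoint. If this cluster has fewer than $\theta$ sites, the assigned set is a bunch inside the window.*

*Proof.* Fix a sequence as in Definition 6.1 and add its sites one at a time. The first site of a floating component has $\theta$ neighbours in $A$. So every site of a floating component is within distance $Cq^3$ of a cluster with at least $\theta$ sites, and hence at distance more than $R/2$ from every ordinary cluster.

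Call $t\in T_u$ *unserved* if no ordinary cluster serves it. Call an unserved line *quiet* if its window contains no bunch lying both in $\Sigma_u$ and in a special cluster. For quiet $t$, let $e(t)$ be the first time at which a grounded component contains a site above the window of $t$. This time exists by the definition of $T_u$, and it is non-decreasing in $t$.

We claim that every site added in the window of $t$ up to and including time $e(t)$ belongs to $U_t(Z)$ for some ordinary cluster $Z$. Let $y$ be such a site, and assume the claim for earlier ones.

Suppose first that $y+K$ meets $Z\cup U_t(Z)$ for an ordinary cluster $Z$. Then $y$ is within distance $C$ of $Z$, by Lemma 3.6(i). Earlier sites above the window are still in floating components, so they are not neighbours of $y$. Nor does $y$ have neighbours in another cluster, or in $U_t(Z')$ for another ordinary cluster $Z'$. So its infected neighbours lie in $\mathbb H(t)\cup Z\cup U_t(Z)$, and $y\in U_t(Z)$.

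Otherwise, all infected neighbours of $y$ in the window belong to $A\cap\Sigma_u$ and to one special cluster. By Lemma 3.5 there are at least $\alpha_u$ of them, contradicting quietness. This proves the claim.

By the claim, at time $e(t)$ the sequence has no site of height strictly between $t$ and $t+w_u$. Since a component joins the two sides of the window, it contains a site $y_0$ of height in $[t+w_u,t+2H]$. Starting from $y_0$, repeatedly pass to a neighbour occurring earlier in the sequence, for as long as possible. As $w_u>H$, this walk stays above the window. Apart from possibly $y_0$, it lies in one floating component at time $e(t)-1$, so it has diameter $O(q^3)$. Its last site has $\theta$ neighbours in $A$, forming a set $Y(t)\subset\Sigma_u$.

Let $t'\ge t+w_u$ also be quiet. The walk is far from all ordinary clusters and $e(t')\ge e(t)$, so the claim shows that the walk avoids the window of $t'$. It starts below that window, since $t+2H<t'+w_u$, and therefore it stays below. Thus all heights in $Y(t)$ lie strictly between $t$ and $t'+w_u$.

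Now let $t_1$ be the least unserved line, and let $t_{i+1}$ be the least unserved line which is at least $t_i+w_u$. The windows of these lines are disjoint and cover all unserved lines. If $t_i$ is not quiet, assign to it a bunch witnessing this.

If $t_i$ is quiet, then $Y(t_i)$ spans at most $2H+1$ lines, so it meets at most three of our windows. Discard its sites lying in assigned bunches or in windows of quiet lines $t_j$. This removes at most $\alpha_u$ sites per window. At least $\theta-3\alpha_u\ge\alpha_u$ sites remain, and we assign $\alpha_u$ of them to $t_i$. They lie strictly between the window of $t_i$ and that of the next quiet $t_j$, if there is one. So all the assigned sets are disjoint. ∎

*Proof of Lemma 6.2.* Set
$$\ell_u^+=\lceil\max(\ell_u(D)+C\delta,\ell_0)\rceil,\qquad f_u=\min\big(h_u((1+\eta)\ell_u^+),\ \sigma_u(\bar s(D'))\big).$$
Note that $\bar s(D')\le C/r$ and $\delta=\tilde O(p^{-1-\varepsilon})$. Every droplet $E$ on the linear path from $D'$ to $D$ satisfies
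$$\psi_u(E)\le f_u+C(\delta/r+\eta)\le f_u+C/\delta.$$
If $\ell_u^+=\lceil\ell_0\rceil$, this follows from $\sigma_u(s_0)\le h_u(2\ell_0)$. Otherwise it follows from $\sigma_u(s)\le h_u(\ell)+s\ell$ with $\ell=(1+\eta)\ell_u^+$. Therefore
$$W(D',D)\le\sum_uf_u|T_u|+Cq.\tag{6.2}$$
If $p^{\alpha_u}\ell_u^+>q^2/2$, then $f_u|T_u|\le1$. We disregard such directions from now on.

For each remaining $u$ and each $L$ meeting $T_u$, take the family of sets $Z$ that are ordinary for $u$ and have $L(Z)=L$. It has width at most $\ell_u^+$. Families of non-parallel directions are at distance more than $4R$, by the definition of corner sets. Families of $u$ and $-u$ are disjoint, since a common member would have $2\alpha_u>\alpha_u+1$ sites. So Lemma 3.8 applies.

By Lemma 6.3, on $\Delta(D',D)$ the ordinary clusters serve all lines of each $T_u$, once the special clusters have deleted some lines as follows.

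- A special cluster with $j\ge\alpha$ sites deletes at most $\lfloor j/\alpha_u\rfloor$ windows for $u$ and $-u$ together, because $\Sigma_u\cap\Sigma_{-u}=\varnothing$. These windows are within distance $R$ of it, so there are at most $R^{Cj}$ choices for them. Unless it is a corner set, it deletes windows for only one pair $\pm u$.
- A special cluster with fewer than $\alpha$ sites matters only if it is a corner set forming a bunch of $\alpha-1$ sites. We let it delete all windows containing it in each soft direction. This involves no choice and removes $O(1)$ lines.

This necessary condition is increasing in the indicators of Lemma 3.8, so we may replace them by the independent ones. Condition on the variables of the special sets, take a union bound over the choices of windows and apply (3.4), noting that $w_u\ge G$. We obtain
$$\mathbb P_p(\Delta(D',D))\le\exp\Big(-\sum_uf_u|T_u|\Big)\prod_Z\Big(1+(2p)^{|Z|}(\chi(Z)-1)\Big).\tag{6.3}$$
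Here $Z$ ranges over the special sets just described. The factor $\chi(Z)$ is the sum over the choices for $Z$ of $\exp(\sum_uf_uj_u)$, where $j_u$ is the number of lines deleted in direction $u$.

It remains to bound $\sum_Z(2p)^{|Z|}(\chi(Z)-1)$. Write $r=p^{\gamma-\alpha+O(\varepsilon)}$ with $\gamma\in[0,1]$. Here and below, the constants in $O(\varepsilon)$ do not depend on $\varepsilon$. Then $\delta=p^{\gamma-1+O(\varepsilon)}$, and (3.6) and (3.7) give
$$e^{f_u}\le p^{-\gamma/k_u-O(\varepsilon)}\quad(u\text{ hard}),\qquad e^{Cf_v}-1\le p^{1-\gamma-O(\varepsilon)}\quad(v\text{ soft}).$$
A hard strip has $O(r\delta)$ sites, and a remaining soft strip has $\tilde O(p^{1-\alpha}\delta)$ sites. A corner set with $j$ sites lies within distance $O(\delta+jR)$ of the intersection of two of the lines defining $D$. The sets of each kind with $j$ sites therefore contribute at most $p^{z-O(\varepsilon j)}$, where $z$ is as follows.

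| Kind of set | Range of $j$ | Exponent $z$ |
|---|---|---|
| not a corner set, $u$ hard | $j\ge\alpha+2$ | $j-\alpha-1+\gamma(2-\omega_u\lfloor j/\alpha\rfloor)$ |
| not a corner set, $u$ soft | $j\ge\alpha+1$ | $j-\alpha+\gamma$ |
| corner set | $j\ge\alpha$ | $j-2+\gamma(2-\Gamma j/\alpha)$ |
| corner set | $j=\alpha-1$ | $\alpha-2+\gamma$ |

In every row $z\ge cj$, with $c$ independent of $\varepsilon$. As $z$ is affine in $\gamma$, it suffices to check this at the endpoints. For the first row at $\gamma=1$, use $\omega_u<3$ when $j<2\alpha$, and $\omega_u\le\alpha/2$ when $j\ge2\alpha$. For the third row at $\gamma=1$, use $\Gamma<\alpha$. The other cases follow from $\alpha\ge3$.

For small $\varepsilon$, the product in (6.3) is thus bounded, and (6.2) concludes the proof. ∎

### 6.2 Hierarchies

Fix $D$ as in Proposition 3.3.

**Definition 6.4 (Hierarchy).** A *hierarchy* is a finite rooted tree whose nodes $a$ carry hulls $D'_a\subset D_a$ of sets of sites, with $D_a=D$ at the root. We call $\phi(D_a)$ the *size* of $a$, and require the following of every node.

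1. We have $\phi(D_a)-\phi(D'_a)\le\delta(D_a)$.
2. The node has at most $C$ children $b$. They satisfy $D_b\subset D'_a$, and $CB_0+\sum_bD_b$ contains a translate of $D'_a$.
3. If it has children, then either two of them have size at least $q^3$, or all of them have size at most $\phi(D_a)-\delta(D_a)$.

**Lemma 6.5 (Existence).** *If $D$ is spanned, there is a hierarchy whose events $\Delta(D'_a,D_a)$ occur disjointly.*

*Proof.* Given a connected legal sequence $F$, create a node $a$ and let $D_a$ be the hull of $F$. Start with $F'=F$ and consider the components of $F'$ with its last site deleted. Suppose that the largest has $\phi>\phi(F)-\delta(D_a)$ and that all the others have $\phi<q^3$. Then replace $F'$ by the largest and repeat.

When this stops, let $D'_a$ be the hull of $F'$. The components of $F'$ without its last site are connected legal sequences, and we build the children of $a$ from them recursively. Properties 1 and 3 hold by construction. Property 2 holds because each of these components is linked to the deleted site.

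A component of an initial segment of $F$ either meets $F'$ or lies in a discarded component. So $A\cap(F+K)\setminus(D'_a+K)$ is a witness for $\Delta(D'_a,D_a)$. The witnesses of the descendants of $a$ lie in $D'_a+K$, and the sets $F+K$ of distinct children are disjoint. Hence all the witnesses are disjoint. ∎

**Lemma 6.6 (Cost of a hierarchy).** *A hierarchy with $N$ nodes satisfies*
$$X:=\sum_aW(D'_a,D_a)\ge\Lambda-C\ell_0+cNq^2.$$

*Proof.* Write $0$ for the droplet $\{0\}$. Let $\mathcal A$ be an antichain of nodes, possibly empty, and let $P=\sum_{a\in\mathcal A}D_a$. By Property 2, every node $a$ with children $b$ satisfies $W(\sum_bD_b,D_a)\le W(D'_a,D_a)+Cq$. Induction on the tree, using (6.1), gives
$$W(P,D)+\sum_{a\in\mathcal A}W(0,D_a)\le X+CNq=:\Lambda+Y.\tag{6.4}$$

We bound the two terms on the left. Fix a small constant $c_1$. For $M\ge\max(\phi(P),\ell_0)$ we have
$$W(P,D)\ge\Lambda-\sum_u\sigma_u(c_1/M)\,n_u(P)-CM.\tag{6.5}$$
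If $M>p^{-\alpha}$, this is trivial, since $\Lambda=O(p^{-\alpha})$. Otherwise, stop the path at size $\ell_1$ and apply Lemma 4.1 with $s^*=c_1/M$ and $s_*=p^\alpha e^{-c_1q^2}$. By (3.6), its hypotheses hold, $\int_{s^*}^\infty|Q_s|\,ds\le CM$, and $s_*|E|+\int_0^{s_*}|Q_s|\,ds=o(1)$. Taking $\mathcal A$ empty, we get in particular
$$Y\ge-C\ell_0.\tag{6.6}$$

Next let $r=C_2\ell_0$ for a constant $C_2\ge1$. If $\phi(D_a)\le r$, then
$$W(0,D_a)\ge\sum_u\sigma_u(c_1/r)\,n_u(D_a)-C\phi(D_a).\tag{6.7}$$
Indeed, by (3.6), the functional $\sum_u\sigma_u(s)n_u$ is comparable to $\phi\cdot\max_u\sigma_u(s)$, uniformly in $s$. Take $s=c_1/r$ and stop the path when this functional reaches its value at $D_a$. Until then the size is at most $C\phi(D_a)$. So $s\le\bar s$ and $\psi_u\ge\sigma_u(s)-C$ along the way, which gives (6.7).

Suppose now that all nodes of $\mathcal A$ have size at most $r$, and that their total size $M=\phi(P)$ is at least $r$. Combining (6.4), (6.5) and (6.7), we get
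$$Y\ge\sum_u\big(\sigma_u(c_1/r)-\sigma_u(c_1/M)\big)n_u(P)-CM.$$
The soft directions contribute a non-negative amount, and $\sum_{u\text{ hard}}n_u(P)\ge cM$. By (3.7), the differences for hard $u$ exceed any given constant once $M/r$ is large enough, and then $Y\ge M$. With $Y_+=\max(Y,0)$, we conclude that every antichain of nodes of size $O(\ell_0)$ has total size at most $C\ell_0+Y_+$.

For $\rho\ge q^3$, let $b(\rho)$ be the number of nodes of size at least $\rho$ with no child of size at least $\rho$. These nodes form an antichain. If $\rho\le\ell_0$, they have size $O(\ell_0)$, by Properties 1 and 2. Since $b$ is non-increasing, for all $\rho\ge q^3$ we obtain
$$b(\rho)\le\frac{C(\ell_0+Y_+)}{\min(\rho,\ell_0)}.$$

We can now count the nodes. At most $b(q^3)$ of them satisfy the first alternative of Property 3. Those satisfying the second have size at least $R$. Consider the ones with size in $[\rho,2\rho)$. They lie on $b(\rho)$ branches starting at the root. By the definition of $\delta$, each branch contains at most $2\min(\rho,\ell_0)/q^3$ of them. There are $O(q)$ dyadic values of $\rho$ to consider, and each node has boundedly many children. Therefore
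$$N\le C(\ell_0+Y_+)/q^2.$$
By (6.6), this gives $cNq^2\le C\ell_0+Y=C\ell_0+X-\Lambda+CNq$. The lemma follows, since $q\to\infty$. ∎

*Proof of Proposition 3.3.* Each droplet of a hierarchy lies in $D$ and has integer $n_u$, so there are at most $e^{CNq}$ hierarchies with $N$ nodes. By Lemma 6.5, the BK inequality and Lemmas 6.2 and 6.6,
$$\mathbb P_p(D\text{ is spanned})\le\sum_{N\ge1}\exp\left(-\Lambda+C\ell_0-cNq^2+CNq\right)\le\exp(-\Lambda+C\ell_0).$$
∎
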